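\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\SR}[1]{\mathscr{#1}}
\DeclareMathOperator{\myspan}{span}
\DeclareMathOperator{\myrank}{rank}

\begin{document}

\title{A Short Proof of the Feasibility Conditions of Precoding-Based Network Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Precoding-based network alignment (PBNA) is a linear scheme for three unicast sessions that share a directed acyclic network.
Meng, Ramakrishnan, Markopoulou and Jafar showed that its feasibility is decided by nine identities between transfer functions.
The existing proofs rely on long case analyses.
In this paper, we give a short, self-contained proof of their theorem, for all precoding matrices.
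We first slide the senders and the receivers toward each other, keeping two cross-ratios of transfer functions fixed.
Then, by varying a single coding coefficient, we show that an algebraic dependence between the cross-ratios forces a linear one.
This proves that the conditions are sufficient.
Their necessity follows from a dimension count.
\end{abstract}

\section{Introduction}
Under linear network coding, a network acts as a matrix whose entries, the transfer functions, are polynomials in the coding coefficients \cite{Koetter2003}.
When several unicast sessions share the network, the off-diagonal entries are interference.
For three sessions, Das et al.\ \cite{Das2010} proposed to handle it with the precoders of Cadambe and Jafar \cite{Cadambe2008}.
This scheme, \emph{precoding-based network alignment (PBNA)}, gives each session a rate approaching one half, provided that the transfer functions avoid an infinite family of algebraic relations.

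The difficulty is to decide which of these relations can occur in a graph.
Ramakrishnan et al.\ \cite{Ramakrishnan2010} conjectured a finite list, and Han et al.\ \cite{Han2011} confirmed it for three time slots.
Meng et al.\ \cite{Meng2012} found that longer schemes need one more relation per session, and their Main Theorem states that the enlarged list is exact.
For sufficiency, they establish a Linearization Property, a Square-Term Property and a result on multivariate greatest common divisors.
They then count degrees, treat seven remaining cases, and exclude a last relation by a result of \cite{Han2011}.
For necessity, they determine the general form of an aligned precoding matrix.
The journal version \cite{Meng2015} also proceeds by graph-related properties and degree counting.
Independently, Han et al.\ \cite{Han2013} characterized feasibility for the Cadambe--Jafar precoders through an extensive graph-theoretic case analysis.
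We know of no other proofs.

In this paper, we prove the Main Theorem of \cite{Meng2012} without any of these tools.
The only graph-related step is to expand a transfer function along the first hop of its paths.
The argument also gives a stronger intermediate result: it finds all cases in which the relevant functions are algebraically dependent, and not only those in which one is a rational function of the other.

Some ingredients are borrowed.
The precoders come from \cite{Cadambe2008,Das2010}, and the passage from linear independence to a non-zero determinant is known \cite{Meng2015,Han2013}.
Moving the terminal that is extreme in a topological order is an old device for acyclic graphs.
It underlies the pebble game of Fortune et al.\ \cite{Fortune1980} and, in network coding, the destination reduction of Zeng et al.\ \cite{Zeng2015}.
Our contribution is to make such moves while preserving two cross-ratios, and to read off their relation where the moves stop.

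Section~\ref{sec_problem} describes the model and Section~\ref{sec_main} states the results.
Section~\ref{sec_graph} contains the sliding argument, from which Section~\ref{sec_feas} deduces the Main Theorem.
Section~\ref{sec_concl} concludes.
The Appendix proves two elementary facts about rational functions.

\section{Problem Formulation}\label{sec_problem}
We use the model of \cite{Meng2012}.
Let $G$ be a finite directed acyclic graph.
To each pair of edges $e,e'$ with $head(e)=tail(e')$ we attach a variable $x_{ee'}$, and $\B{x}$ is the vector of these variables.
For edges $e$ and $f$, let $m(e,f)\in\BF_2[\B{x}]$ be the sum, over all paths with first edge $e$ and last edge $f$, of the product of the variables along the path.
In particular, $m(e,e)=1$, and $m(e,f)$ has degree at most one in each variable.

Session $i\in\{1,2,3\}$ enters $G$ through an edge $\sigma_i$ and leaves it through an edge $\tau_i$.
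The transfer functions are $m_{ij}=m(\sigma_j,\tau_i)$; as in \cite{Meng2012}, all nine are non-zero.
Put
\[
\eta=\frac{m_{12}m_{23}m_{31}}{m_{21}m_{32}m_{13}}.
\]

Symbols lie in a sufficiently large field $\BF_{2^m}$.
The network is used $N=2n+1$ times, with coding vectors $\B{x}^1,\dots,\B{x}^N$.
Let $\B{M}_{ij}$ be the diagonal matrix with entries $m_{ij}(\B{x}^1),\dots,m_{ij}(\B{x}^N)$.
Sender $j$ uses a precoding matrix $\B{V}_j$, of size $N\times(n+1)$ for $j=1$ and $N\times n$ otherwise.
The alignment and decoding conditions are
\begin{align*}
\SR{A}_1:&\ \myspan(\B{M}_{12}\B{V}_2)=\myspan(\B{M}_{13}\B{V}_3),\\
\SR{A}_2:&\ \myspan(\B{M}_{23}\B{V}_3)\subseteq\myspan(\B{M}_{21}\B{V}_1),\\
\SR{A}_3:&\ \myspan(\B{M}_{32}\B{V}_2)\subseteq\myspan(\B{M}_{31}\B{V}_1),\\
\SR{B}_1:&\ \myrank(\B{M}_{11}\B{V}_1\quad\B{M}_{12}\B{V}_2)=N,\\
\SR{B}_2:&\ \myrank(\B{M}_{21}\B{V}_1\quad\B{M}_{22}\B{V}_2)=N,\\
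\SR{B}_3:&\ \myrank(\B{M}_{31}\B{V}_1\quad\B{M}_{33}\B{V}_3)=N.
\end{align*}
The rate tuple $\B{R}^*_n=(\frac{n+1}{N},\frac{n}{N},\frac{n}{N})$ is \emph{feasible through PBNA} if these six conditions hold for some precoding matrices and some coding vectors that make the $\B{M}_{ij}$ invertible.\footnote{Invertibility is implicit in \cite{Meng2012}, whose formulation uses the inverses. One may also treat the coding vectors as indeterminates and read the six conditions over a field of rational functions. Our proof covers both readings.}

\section{Overview of Main Results}\label{sec_main}
For $(i,j,k)\in\{(1,2,3),(2,3,1),(3,1,2)\}$, define
\[
g_i=\frac{m_{ik}m_{ji}}{m_{jk}},\qquad h_i=\frac{m_{ij}m_{ki}}{m_{kj}}.
\]
Our goal is the following theorem.

\begin{theorem}[The Main Theorem of \cite{Meng2012}]\label{th_main}
Let $\eta$ be non-constant and let $n>1$.
Then $\B{R}^*_n$ is feasible through PBNA if and only if
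\begin{equation}\label{eq_cond}
m_{ii}\notin\{g_i,\ h_i,\ g_i+h_i\}\quad\text{for } i=1,2,3.
\end{equation}
\end{theorem}

The proof shows that any field with $2^m>9n+15$ is large enough.
It centers on the \emph{cross-ratios}
\[
\alpha_i=\frac{h_i}{m_{ii}},\qquad \beta_i=\frac{g_i}{m_{ii}},
\]
which satisfy $\alpha_i/\beta_i=\eta$ for every $i$.

\begin{theorem}\label{th_dep}
If $\alpha_i$ and $\beta_i$ are algebraically dependent over $\BF_2$, then $\alpha_i=1$, $\beta_i=1$, $\alpha_i+\beta_i=1$ or $\alpha_i=\beta_i$.
\end{theorem}

The first three alternatives are exactly those that (\ref{eq_cond}) forbids, and the fourth says that $\eta=1$.

\section{Graph-Related Properties}\label{sec_graph}
Number the edges by distinct integers $o(e)$ that increase along every path; ``earlier'' and ``later'' refer to this numbering.
A rational function \emph{involves} a variable if that variable occurs when the function is written in lowest terms.

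\subsection{Sliding Property}
We allow the terminals to sit anywhere in the graph.
A \emph{placement} is a tuple $(e_1,e_2,e_3;f_1,f_2,f_3)$ of edges, not necessarily distinct, such that the seven entries of the array
\[
\begin{pmatrix}
\mu_{11}&\mu_{12}&\mu_{13}\\
\mu_{21}&&\mu_{23}\\
\mu_{31}&\mu_{32}&
\end{pmatrix},
\qquad \mu_{ij}=m(e_j,f_i),
\]
are non-zero.
The two blank positions are never used.
With $c_{ij}=\mu_{ij}/\mu_{1j}$, the cross-ratios of the placement are
\begin{equation}\label{eq_ratios}
\alpha=\frac{\mu_{12}\mu_{31}}{\mu_{11}\mu_{32}}=\frac{c_{31}}{c_{32}},\qquad
\beta=\frac{\mu_{13}\mu_{21}}{\mu_{11}\mu_{23}}=\frac{c_{21}}{c_{23}}.
\end{equation}
Thus $(\sigma_i,\sigma_j,\sigma_k;\tau_i,\tau_j,\tau_k)$ has cross-ratios $\alpha_i,\beta_i$.

\begin{lemma}[Sliding Property]\label{lemma_slide}
Consider a placement in which $e_j$ is strictly earlier than both $e_l$ with $l\ne j$.
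Let $X$ be the set of variables of the form $x_{e_je}$.
\begin{itemize}
\item[(a)] The entries of column $j$ are linear forms in $X$, and the other entries involve no variable of $X$.
\item[(b)] If $\alpha$ and $\beta$ involve no variable of $X$, then replacing $e_j$ by a suitable later edge gives a placement with the same cross-ratios.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Every row has at least two non-zero entries, so every $f_i$ is reachable from some $e_l$ with $l\neq j$.
Hence $f_i\ne e_j$, and sorting paths by their second edge gives
\begin{equation}\label{eq_hop}
\mu_{ij}=\sum_{e:\,tail(e)=head(e_j)}x_{e_je}\,m(e,f_i).
\end{equation}
A path that starts later than $e_j$ cannot use $e_j$.
So no variable of $X$ occurs in the coefficients $m(e,f_i)$ or in the other two columns.
This proves (a).

In case (b), it follows from (a) and (\ref{eq_ratios}) that the quotients $c_{ij}$ of column $j$ involve no variable of $X$.
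Since $\mu_{1j}\ne0$, some $e$ in (\ref{eq_hop}) has $m(e,f_1)\ne0$.
Comparing the coefficients of $x_{e_je}$ in $\mu_{ij}=c_{ij}\mu_{1j}$, we get
\[
m(e,f_i)=c_{ij}\,m(e,f_1)\neq0 .
\]
Hence replacing $e_j$ by $e$ gives a placement with the same $c_{ij}$, and therefore the same $\alpha$ and $\beta$.
\end{IEEEproof}

\subsection{Dependence Between the Cross-Ratios}
We use the following textbook fact.

\begin{lemma}\label{lemma_closed}
Let $K$ be the field generated over $\BF_2$ by a subset, possibly empty, of the variables.
Every element of $\BF_2(\B{x})$ that is algebraic over $K$ belongs to $K$.
\end{lemma}
\begin{IEEEproof}
This is proved in the Appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th_dep}]
Write $\alpha=\alpha_i$ and $\beta=\beta_i$.
Assume $\alpha\ne1$, $\beta\ne1$ and $\alpha\ne\beta$; we must show that $\alpha+\beta=1$.
Let $Q\in\BF_2[y,z]$ be a non-zero polynomial of least degree with $Q(\alpha,\beta)=0$.
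For a variable $x$, let $K_x$ be the field generated by all the other variables.

\emph{Step 1: $\alpha$ and $\beta$ involve the same variables.}
Neither is $0$ or $1$, so both are transcendental over $\BF_2$ by Lemma~\ref{lemma_closed}.
If $\alpha\in K_x$, then $Q(\alpha,z)$ is therefore a non-zero polynomial over $K_x$ with root $\beta$, and Lemma~\ref{lemma_closed} gives $\beta\in K_x$.
The converse is symmetric.

\emph{Step 2: choice of a placement.}
Among all placements with cross-ratios $\alpha,\beta$, take one that minimizes
\[
w=\sum_{l=1}^3\big(o(f_l)-o(e_l)\big).
\]
By (\ref{eq_ratios}), if $e_1=e_2$ or $f_1=f_3$, then $\alpha=1$.
If $e_1=e_3$ or $f_1=f_2$, then $\beta=1$.
If both $e_2=e_3$ and $f_2=f_3$, then $\alpha=\beta$.
So $e_1,e_2,e_3$ are distinct, or $f_1,f_2,f_3$ are distinct.

These two cases are symmetric.
Indeed, reverse all edges, rename $x_{ee'}$ as $x_{e'e}$, replace $o$ by $-o$, and exchange each $e_l$ with $f_l$.
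For every placement, this transposes the array, exchanges the two cross-ratios and preserves $w$.
Our assumptions and our goal are symmetric in $\alpha$ and $\beta$, so we may assume that $e_1,e_2,e_3$ are distinct.

Let $e_j$ be the earliest of them.
By Lemma~\ref{lemma_slide}(b) and the minimality of $w$, some variable $x=x_{e_je}$ is involved in $\alpha$ or $\beta$.
By Step 1, it is involved in both.
Now $x$ occurs only in column $j$, while $\alpha$ does not use column 3 and $\beta$ does not use column 2.
Hence $j=1$.

\emph{Step 3: the linear relation.}
By Lemma~\ref{lemma_slide}(a), the functions
\[
\mu_{11},\qquad
\alpha\mu_{11}=\frac{\mu_{12}}{\mu_{32}}\,\mu_{31},\qquad
\beta\mu_{11}=\frac{\mu_{13}}{\mu_{23}}\,\mu_{21}
\]
lie in $K_x+K_x\,x$, a space of dimension two over $K_x$.
The first two form a basis, because $\alpha\notin K_x$.
Thus
\[
\beta=c\alpha+d\quad\text{for some } c,d\in K_x .
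\]
By Lemma~\ref{lemma_closed}, $\alpha$ is transcendental over $K_x$, so $Q(y,cy+d)$ is the zero polynomial.
In particular, $Q(0,d)=Q(1,c+d)=0$.
Neither $Q(0,z)$ nor $Q(1,z)$ is the zero polynomial: otherwise $Q$ would have a factor $y$ or $y+1$, which we could cancel since $\alpha\notin\{0,1\}$.
So $d$ and $c+d$ are algebraic over $\BF_2$, and $c,d\in\BF_2$ by Lemma~\ref{lemma_closed}.
Finally, $\beta\notin\{0,1,\alpha\}$ leaves only $\beta=\alpha+1$.
\end{IEEEproof}

\section{Feasibility Condition of PBNA}\label{sec_feas}
We now prove the two directions of Theorem~\ref{th_main}.

\subsection{Sufficiency}
\begin{lemma}\label{lemma_det}
If $\phi_1,\dots,\phi_N\in\BF_2(\B{x})$ are linearly independent over $\BF_2$, and $\B{x}^1,\dots,\B{x}^N$ are disjoint copies of $\B{x}$, then $\det(\phi_r(\B{x}^l))_{l,r}\ne0$.
\end{lemma}
\begin{IEEEproof}
This is proved in the Appendix.
\end{IEEEproof}

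\begin{IEEEproof}[Proof of sufficiency]
Assume (\ref{eq_cond}), and for now treat the coding vectors as indeterminates.
Let $\B{T}$ be the diagonal matrix with entries $\eta(\B{x}^l)$, and $\B{1}$ the all-one column.
Following \cite{Cadambe2008}, let $\B{V}_1=(\B{1}\ \ \B{T1}\ \cdots\ \B{T}^n\B{1})$, let $\B{W}$ consist of its first $n$ columns, and set
\[
\B{V}_2=\B{M}_{32}^{-1}\B{M}_{31}\B{W},\qquad
\B{V}_3=\B{M}_{13}^{-1}\B{M}_{12}\B{V}_2 .
\]
Then $\SR{A}_1$ and $\SR{A}_3$ hold by construction, and $\SR{A}_2$ holds because $\B{M}_{23}\B{V}_3=\B{M}_{21}\B{TW}$.
By substitution, the matrix in $\SR{B}_i$ equals $\B{M}_{i1}\B{D}_i$, where row $l$ of $\B{D}_i$ is the value at $\B{x}^l$ of
\begin{equation}\label{eq_row}
(1,\ \eta,\ \dots,\ \eta^n,\ p_i,\ p_i\eta,\ \dots,\ p_i\eta^{n-1}),
\end{equation}
with $p_1=\alpha_1$, $p_2=1/\beta_2$ and $p_3=1/\beta_3$.

Since (\ref{eq_cond}) holds and $\eta\ne1$, Theorem~\ref{th_dep} shows that $\alpha_i$ and $\beta_i$ are algebraically independent over $\BF_2$.
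As $\eta=\alpha_i/\beta_i$, the entries of (\ref{eq_row}) are distinct Laurent monomials in $\alpha_i,\beta_i$.
They are thus linearly independent, and $\det\B{D}_i\neq0$ by Lemma~\ref{lemma_det}.

It remains to choose values.
Multiplying (\ref{eq_row}) by $(m_{21}m_{32}m_{13})^n$ and by the two transfer functions in the denominator of $p_i$ turns $\det\B{D}_i$ into a non-zero polynomial of degree at most $3n+2$ in each variable.
The product of these three polynomials and of all the $m_{ij}(\B{x}^l)$ is non-zero, and has degree at most $9n+15$ in each variable.
If $2^m>9n+15$, it is non-zero at some point over $\BF_{2^m}$.
At that point the $\B{M}_{ij}$ are invertible and all six conditions hold.
\end{IEEEproof}

\subsection{Necessity}
The idea is that every sender has a direction that is aligned with the other interferer at both unintended receivers.
If (\ref{eq_cond}) fails, this direction is also hidden by interference at the intended receiver.

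\begin{IEEEproof}[Proof of necessity]
Suppose that the six conditions hold, with invertible $\B{M}_{ij}$, over any field containing $\BF_2$.
Put $S_j=\myspan(\B{V}_j)$ and
\[
I_1=\B{M}_{12}S_2,\qquad I_2=\B{M}_{21}S_1,\qquad I_3=\B{M}_{31}S_1 .
\]
The alignment conditions give $\B{M}_{ij}S_j\subseteq I_i$ whenever $j\ne i$.
The decoding conditions say that three square matrices are invertible.
Hence $S_1,S_2,S_3$ have dimensions $n+1,n,n$, and
\begin{equation}\label{eq_decode}
\B{M}_{ii}\B{v}\notin I_i\quad\text{for every non-zero }\B{v}\in S_i .
\end{equation}

Fix $(i,j,k)$ as in Section~\ref{sec_main}.
We claim that some non-zero $\B{v}\in S_i$ satisfies
\begin{equation}\label{eq_double}
\B{M}_{jk}^{-1}\B{M}_{ji}\B{v}\in S_k,\qquad
\B{M}_{kj}^{-1}\B{M}_{ki}\B{v}\in S_j .
\end{equation}
For $i=2$, every $\B{v}\in S_2$ does, by $\SR{A}_3$ and $\SR{A}_1$.
For $i=3$, every $\B{v}\in S_3$ does, by $\SR{A}_1$ and $\SR{A}_2$.
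For $i=1$, the spaces $\B{M}_{21}^{-1}\B{M}_{23}S_3$ and $\B{M}_{31}^{-1}\B{M}_{32}S_2$ are $n$-dimensional subspaces of $S_1$, by $\SR{A}_2$ and $\SR{A}_3$.
Their intersection has dimension at least $n-1>0$, and we take $\B{v}$ in it.

If $m_{ii}=ag_i+bh_i$ with $a,b\in\{0,1\}$, then (\ref{eq_double}) gives
\begin{align*}
\B{M}_{ii}\B{v}
&=a\B{M}_{ik}\B{M}_{jk}^{-1}\B{M}_{ji}\B{v}+b\B{M}_{ij}\B{M}_{kj}^{-1}\B{M}_{ki}\B{v}\\
&\in\B{M}_{ik}S_k+\B{M}_{ij}S_j\subseteq I_i ,
\end{align*}
contrary to (\ref{eq_decode}).
Hence (\ref{eq_cond}) holds.
\end{IEEEproof}

\section{Conclusion}\label{sec_concl}
We have given a short proof of the feasibility conditions of PBNA found in \cite{Meng2012}.
It also explains why they are linear.
If the cross-ratios of a session are dependent in a non-degenerate way, the terminals can be moved so that the counterparts of $m_{ii}$, $g_i$ and $h_i$ are affine functions of one coding coefficient, and three such functions are always linearly dependent.

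\appendices
\section{Results on Rational Functions}

\begin{IEEEproof}[Proof of Lemma \ref{lemma_closed}]
Let $u/v\neq0$ be algebraic over $K$, where $u,v$ are coprime polynomials over $K$ in the remaining variables.
Its minimal polynomial gives $\sum_{r=0}^{s}a_ru^rv^{s-r}=0$, with $a_r\in K$, $s\ge1$ and $a_0a_s\ne0$.
Hence $v\mid u^s$ and $u\mid v^s$.
Since $u$ and $v$ are coprime, both lie in $K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lemma_det}]
After multiplying by a common denominator, we may assume that the $\phi_r$ are polynomials.
Gaussian elimination on their coefficient vectors amounts to invertible column operations on the matrix.
We may therefore also assume that each $\phi_r$ contains a monomial $\nu_r$ that occurs in no other $\phi_{r'}$.
Then $\prod_r\nu_r(\B{x}^r)$ arises only from the diagonal term of the determinant, so it has coefficient one.
\end{IEEEproof}

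\end{document}
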